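\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Cs}{\mathcal{C}}

\title{\scshape Productive effort, bounded utility,\\ and moral hazard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I determine which preferences over contracts can be explained by the textbook moral-hazard model, in which effort is a number, and greater effort costs more and raises output. Sinander (2025) characterised the model with unordered effort and finitely many output levels by six axioms. I show that one more axiom characterises productive effort, in the sense either of stochastic dominance or of monotone likelihood ratios, and that two others characterise Rogerson's convexity condition. Output may be continuous, and utility may be bounded. I also characterise relative optimism for every range of utility. Sinander's criterion remains valid if utility is unbounded on just one side, but it fails for every bounded utility function once there are three ordered output levels.
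\end{abstract}

\section{Introduction}

The moral-hazard model that economists work with has a good deal of structure. Effort is a number. Greater effort is costlier, and it shifts output upward, often in the sense of the monotone likelihood ratio property (MLRP). To justify the first-order approach, it is common to add the convexity of the distribution function condition (CDFC) of Mirrlees (1999) and Rogerson (1985). These assumptions all concern effort, which only the agent observes. In this paper, I ask what they imply about her choices between contracts.

Sinander (2025) answered this question for a model without that structure. His agent values a contract $w$ at
\[
\max_{e\in E}\left[\int_S u(w(s))\,P_e(\mathrm{d}s)-C(e)\right],
\]
where the output set $S$ is finite, effort has any number of dimensions, and nothing orders the costs $C(e)$ or the distributions $P_e$. He showed that six axioms characterise this model. Assuming that $u$ is unbounded both above and below, he also showed that one agent is more optimistic than another exactly when they share $u$ and the first agent's cost of producing output distributions is `up-shifted' from the second's. That assumption rules out limited liability, CARA utility, and all CRRA utility except the logarithm.

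My main result, Theorem~\ref{th:ax}, extends the axiomatisation to the textbook model, for any compact set of outputs and any range of utility. It has three parts. First, the six axioms already characterise the model with effort in $[0,1]$, so one-dimensionality alone has no empirical content. Second, effort can be taken to be costly and productive if and only if one more axiom holds. The idea is that if the agent dislikes flattening one contract, and dislikes steepening another in the same way, then she must plan to work harder under the first. The axiom requires that inferences of this kind never conflict. One version of it delivers first-order stochastic dominance, and another delivers MLRP. Third, two further axioms characterise CDFC.

I then turn to identification. When utility is unbounded on at least one side, the MLRP--CDFC model is identified up to the labelling of effort: contract choices reveal which output distribution the agent obtains at each cost.

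Finally, I remove unboundedness from the characterisation of optimism (Theorem~\ref{th:opt}). The natural conjecture is that a more optimistic agent always has \emph{some} up-shifted cost function. For real-valued output, I show that this is true if and only if utility is unbounded on at least one side or there are at most two output levels. The criterion that works in general allows up-shiftedness to be violated at a price, and the price is the length of the range of utility.

\subsection{Related literature}

The closest paper is Sinander (2025), from which I take the framework, the six basic axioms, and the definitions of confidence and optimism. His axiomatisation rests on that of variational preferences by Maccheroni, Marinacci and Rustichini (2006, henceforth MMR), whose argument I adapt in Lemma~\ref{le:basic}. Earlier foundations for moral hazard treat effort as costless (Dr\`eze, 1987) or observable (Karni, 2006). I know of no earlier axiomatisation of MLRP or CDFC in terms of contract choices alone.

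To infer effort, I read beliefs off small perturbations of a contract. This idea is familiar from Machina (1982), Ghirardato, Maccheroni and Marinacci (2004), and Rigotti, Shannon and Strzalecki (2008). The link between likelihood ratios and single-crossing functions is also classical; see Athey (2002).

Up-shiftedness, and its duality with increasing differences of value functions, are due to Dziewulski and Quah (2024). Galichon, Hsieh and Sylvestre (2026) prove a related duality for submodular functions. Theorem~\ref{th:opt} uses a duality of the same kind. What is new there is the treatment of a restricted range of payoffs, together with the proof that the usual criterion then fails. That bounded utility admits many cost functions, of which one is least, is known from MMR; see also Xia (2020, section 5.1).

\subsection{Roadmap}

Sections \ref{s:set} and \ref{s:par} set out the model and its reduced form. Section~\ref{s:ax} contains the axiomatisation. Section~\ref{s:id} deals with identification, and section~\ref{s:opt} with confidence and optimism.

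\section{Setting}\label{s:set}

Output lies in a non-empty compact set $S\subseteq\R^d$, ordered coordinate-wise. Pay lies in an interval $\Pi\subseteq\R$ containing two fixed prizes $\pi_0<\pi_1$, and $\Delta(\Pi)$ is the set of finitely supported lotteries over $\Pi$. A \emph{contract} is a map $w:S\to\Delta(\Pi)$ that uses finitely many prizes, each with a probability that is continuous in output. When $S$ is finite, every map qualifies, as in Sinander (2025). The set of contracts is $W$. Contracts are mixed output by output, and lotteries are identified with constant contracts.

\subsection{Definitions and conventions}

Let $\Cs$ be the space of continuous functions $S\to\R$ with the supremum norm, and identify numbers with constant functions. For a finite signed Borel measure $m$ on $S$, write $m\cdot f=\int f\,\mathrm{d}m$, and let $\|m\|$ be its total variation norm. The set $\Delta(S)$ of probability measures carries the weak topology. `Increasing' is meant in the weak sense.

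Write `$p$ FOSD $q$' if $p\cdot h\ge q\cdot h$ for all increasing $h\in\Cs$. Fix an increasing $h_0\in\Cs$ such that
\begin{equation}\label{eq:h0}
p\text{ FOSD }q\ \text{ and }\ p\ne q\quad\Longrightarrow\quad p\cdot h_0>q\cdot h_0 .
\end{equation}
(Translate $S$ into $[1,\infty)^d$, list the monomials as $g_1,g_2,\dots$, and put $h_0=\sum_j2^{-j}g_j/\|g_j\|$. This works because moments determine a measure on $S$.)

A \emph{utility function} is a strictly increasing $u:\Pi\to\R$ with $u(\pi_0)=0$ and $u(\pi_1)=1$, extended to lotteries by taking expectations. Let $K=u(\Delta(\Pi))$, and let $\ell\in[1,\infty]$ be the length of this interval. Thus $\ell=\infty$ as soon as $u$ is unbounded on one side. A contract has a utility profile $u(w)\in\Cs$, and the set of all such profiles is
\[
F=\{f\in\Cs: f(S)\subseteq K\},
\]
because each $f\in F$ can be generated by mixing two prizes. The interior $F^\circ$ consists of the profiles with values in the interior of $K$. It is dense in $F$.

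A \emph{test class} is a set $H\subseteq\Cs$ that contains all of the increasing functions in $\Cs$. Write $p\ge_Hq$ if no $h\in H$ has $q\cdot h>0>p\cdot h$. If $H$ consists of the increasing functions alone, then $\ge_H$ is FOSD; for any test class, $\ge_H$ implies FOSD. If $d=1$ and $H$ consists of the single-crossing functions (those for which $h(s)>0>h(s')$ never occurs with $s<s'$), then $\ge_H$ is the likelihood-ratio order.\footnote{That order requires $(p\cdot b)(q\cdot a)\ge(p\cdot a)(q\cdot b)$ whenever $a,b\in\Cs$ are non-negative and $\{a>0\}$ lies to the left of $\{b>0\}$. For finite $S$, this says that $p(s')q(s)\ge p(s)q(s')$ for $s<s'$. If a single-crossing $h$ has $q\cdot h>0>p\cdot h$, then the inequality fails for $(a,b)=(h^-,h^+)$. If it fails for $(a,b)$, then $h=b-ta$ has $q\cdot h>0>p\cdot h$ for a suitable $t>0$.} From now on, $H$ is an arbitrary fixed test class.

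\subsection{The textbook moral-hazard model}

An \emph{effort model} $(E,C,P,u)$ consists of a closed interval $E\subseteq\R_+$ containing $0$, a cost $C:E\to[0,\infty]$ with minimum $0$ and compact sublevel sets, a continuous map $P:E\to\Delta(S)$, and a utility function $u$.\footnote{Infinite costs stand for infeasible efforts. They are also used in the proof of Sinander's Lemma 1. They are needed only in part (1) of Theorem~\ref{th:ax}, and only if $\ell=\infty$.} Its \emph{value function} is
\[
V(f)=\max_{e\in E}\,[P_e\cdot f-C(e)],\qquad f\in\Cs.
\]
Randomising over efforts cannot raise this value.

\begin{definition}
An effort model is \emph{productive} if $C$ is finite, continuous and increasing, and $P_{e'}\ge_HP_e$ whenever $e'\ge e$. It is a \emph{Rogerson model} if, in addition, $C$ is convex and strictly increasing, and $e\mapsto P_e\cdot h$ is concave for each increasing $h\in\Cs$.
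\end{definition}

For $d=1$, the last condition says that the distribution function of output is convex in effort, which is CDFC. With $H$ the single-crossing functions, a Rogerson model therefore satisfies both MLRP and CDFC.

\subsection{Data}

The analyst observes a binary relation $\succeq$ on $W$, with strict part $\succ$ and symmetric part $\sim$. Effort is not observed. A model \emph{represents} $\succeq$ if $w\succeq w'$ is equivalent to $V(u(w))\ge V(u(w'))$. I abbreviate $V(u(w))$ to $V(w)$.

\section{Parsimonious representations}\label{s:par}

Following Sinander, call $(c,u)$ a \emph{parsimonious representation} of $\succeq$ if $u$ is a utility function, $c:\Delta(S)\to[0,\infty]$ is convex and lower semi-continuous with minimum $0$, and $\succeq$ is represented by the value function
\[
V(f)=\max_{p\in\Delta(S)}[p\cdot f-c(p)].
\]
Value functions of either kind are convex, increasing and $1$-Lipschitz, with $V(0)=0$ and $V(f+t)=V(f)+t$ for $t\in\R$. In particular, $V(w)$ is the utility of any lottery indifferent to $w$. Since choices between lotteries determine $u$, \emph{all representations of a given relation have the same $u$, and the same $V$ on $F$.}

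When $\ell<\infty$, they need not have the same $c$. What matters is the \emph{effective cost}
\[
c^\ell(m)=\min_{p\in\Delta(S)}\left[c(p)+\tfrac{\ell}{2}\|m-p\|\right],
\]
which I define for every \emph{signed} measure $m$ of total mass one, with $\infty\cdot0=0$. If $\ell=\infty$, then $c^\ell$ equals $c$ on $\Delta(S)$ and is infinite elsewhere.

\begin{lemma}\label{le:eff}
For every such $m$, we have $c^\ell(m)=\sup_{f\in F}[m\cdot f-V(f)]$. The restriction of $c^\ell$ to $\Delta(S)$, together with $u$, is again a parsimonious representation of $\succeq$.
\end{lemma}

\begin{proof}
By the Fenchel--Moreau theorem, the conjugate $V^*$ equals $c$ on $\Delta(S)$ and $\infty$ elsewhere. Since $V$ is convex and continuous and $F$ is convex, the formula for the conjugate of a sum (Z\u{a}linescu, 2002, Theorem 2.8.7) gives
\[
\sup_{f\in F}[m\cdot f-V(f)]=\min_{p}\Big[V^*(p)+\sup_{f\in F}(m-p)\cdot f\Big].
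\]
When $m-p$ has total mass zero, the inner supremum is $\frac\ell2\|m-p\|$. This proves the formula. It shows that $c^\ell$ is convex, lower semi-continuous and non-negative, and that $p\cdot f-c^\ell(p)\le V(f)$ for $f\in F$. As $c^\ell\le c$ on $\Delta(S)$, the second claim follows.
\end{proof}

\section{Empirical content of the textbook model}\label{s:ax}

\subsection{Basic axioms}

The \emph{basic axioms} are the six of Sinander (2025). They apply to all contracts $w,w',w''$, lotteries $y,y'$, and weights $\alpha\in(0,1)$.
\begin{enumerate}[label=(B\arabic*)]
\item The relation $\succeq$ is complete and transitive.
\item A larger sure prize is strictly preferred to a smaller one.
\item If $w(s)\succeq w'(s)$ for all $s$, then $w\succeq w'$.
\item The weights $\beta\in[0,1]$ with $\beta w+(1-\beta)w'\succeq w''$ form a closed set, as do those with $w''\succeq\beta w+(1-\beta)w'$.
\item If $w\sim w'$, then $w\succeq\alpha w+(1-\alpha)w'$.
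\item If $\alpha w+(1-\alpha)y\succeq\alpha w'+(1-\alpha)y$, then the same holds with $y'$ in place of $y$.
\end{enumerate}

\begin{lemma}\label{le:basic}
A relation satisfies the basic axioms if and only if it has a parsimonious representation.
\end{lemma}

For finite $S$, this is Sinander's result. Appendix~\ref{ap:basic} gives a proof for compact $S$. The axioms below are imposed on top of the basic ones, so they may refer to the observable quantities $u$ and $V(w)$.

\subsection{Revealed effort}

A \emph{trade} is a pair $\tau=(h,\lambda)\in\Cs\times\R$. Carrying out an amount $\theta\in\R$ of this trade at $w$ means moving to a contract $w^\theta$, if there is one, with
\[
u(w^\theta)=u(w)+\theta\big[h+\lambda\big(u(w)-V(w)\big)\big].
\]
The trade thus adds $h$ to pay, in utility units, and scales the contract around its certainty equivalent. A positive $\lambda$ sharpens the existing incentives, and a negative $\lambda$ dilutes them.

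Say that $w$ \emph{favours} $\tau$ if $w\succ w^\theta$ for some $\theta<0$, and that $w$ \emph{opposes} $\tau$ if $w\succ w^\theta$ for some $\theta>0$. These choices carry information about effort. Define the \emph{score} of $\tau$ at a distribution $p$ and cost $k$ by $\tau(p,k)=p\cdot h+\lambda k$.

\begin{lemma}\label{le:rev}
Let an effort model represent $\succeq$. If $w$ favours (opposes) $\tau$, then $\tau(P_e,C(e))$ is positive (negative) for every effort $e$ optimal under $w$. The converse holds if $u(w)\in F^\circ$.
\end{lemma}

\begin{proof}
Let $g=h+\lambda(u(w)-V(w))$. If $e$ is optimal under $w$, then $P_e\cdot g=\tau(P_e,C(e))$. Choosing $e$ under $w^\theta$ gives $V(w^\theta)\ge V(w)+\theta P_e\cdot g$, whence the first claim.

For the converse, suppose that $u(w)\in F^\circ$ and that $w$ does not favour $\tau$. Take $\theta_n\uparrow0$, and let $e_n$ be optimal under $w^{\theta_n}$. Then $V(w)\le V(w^{\theta_n})\le V(w)+\theta_nP_{e_n}\cdot g$, so $P_{e_n}\cdot g\le0$. The costs $C(e_n)$ are bounded, so $(e_n)$ has a limit point $e$. This effort is optimal under $w$, and its score is at most zero. The case of opposing is symmetric.
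\end{proof}

An \emph{effort test} is a trade of the form $(h,0)$ with $h\in H$, or $(t,1)$ with $t\in\R$. The first kind asks how high output is expected to be. The second has score $t+k$, so it asks how costly effort is.

\begin{definition}
A contract $w$ \emph{reveals higher effort than} $w'$, written $w\rhd w'$, if some effort test is favoured by $w$ and opposed by $w'$.
\end{definition}

\subsection{Three further axioms}

\noindent\textbf{Productivity.} There are no contracts with $w\rhd w'$ and $w'\rhd w$.

\medskip
This is a weak axiom of revealed preference, applied to effort. Once utilities and certainty equivalents have been measured, four strict comparisons suffice to exhibit a violation.

\medskip\noindent\textbf{Diminishing Returns.} Let $h$ be increasing and $\lambda\le0$. If $w\rhd w'\rhd w''$, and both $w$ and $w''$ favour $(h,\lambda)$, then $w'$ does not oppose it.

\medskip
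Such a trade replaces part of the existing incentives by a reward for high output. If it is attractive at a high effort and at a low effort, then it cannot be unattractive in between.

\medskip\noindent\textbf{Smoothness.} For every $h\in\Cs$ and $\varepsilon>0$, the constant contract $x^*=\frac12\pi_0+\frac12\pi_1$ favours $(h+\varepsilon,0)$ or opposes $(h-\varepsilon,0)$.

\medskip
This is a regularity condition: a fully insured agent judges small bets by a single belief. Its role is to exclude free effort.

\begin{example}
Let $S=\{1,2,3\}$, and write $\delta_s$ for the point mass at $s$. The following value functions satisfy the basic axioms, and show what each new axiom excludes.
\begin{enumerate}
\item $V(f)=\max\{f(2),\frac12f(1)+\frac12f(3)\}$ violates Productivity. Each of the two distributions is uniquely optimal under some profile in $F^\circ$, and neither FOSD the other.
\item $V(f)=\max\{f(1),f(2)-\kappa,f(3)-2\kappa\}$, where $0<2\kappa<\ell$, comes from a model with MLRP and increasing cost, but violates Diminishing Returns. The trade with $h=(\frac14,\frac14,\frac54)$ and $\lambda=-1/(2\kappa)$ scores $\frac14,-\frac14,\frac14$ at the three actions.
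\item $V(f)=\max\{f(1),f(3)\}$ violates Smoothness: take $h=(-1,0,1)$ and $\varepsilon=\frac12$.
\end{enumerate}
\end{example}

\subsection{Axiomatic characterisation}

\begin{theorem}\label{th:ax}
Let $\succeq$ be a binary relation on $W$.
\begin{enumerate}
\item It is represented by an effort model if and only if it satisfies the basic axioms. One may then take $E=[0,1]$.
\item It is represented by a productive model if and only if it satisfies the basic axioms and Productivity.
\item It is represented by a Rogerson model if and only if it satisfies the basic axioms, Productivity, Diminishing Returns and Smoothness. One may then take $C(e)=e$.
\end{enumerate}
\end{theorem}

The cost function $c$ of a parsimonious representation is of little direct use for parts (2) and (3), since the distributions of finite cost need not be ordered. The proof instead keeps only the actions that are uniquely optimal somewhere, shows that they lie on a monotone curve, and fills the gaps in that curve.

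\begin{proof}
\emph{Necessity.} The basic axioms follow from the properties of value functions, as in Appendix~\ref{ap:basic}. In a productive model, no effort test has a positive score at one effort and a negative score at a higher one. By Lemma~\ref{le:rev}, therefore,
\begin{equation}\label{eq:higher}
w\rhd w'\ \Longrightarrow\ e>e'\ \text{ for all $e$ optimal under $w$ and $e'$ optimal under $w'$}.
\end{equation}
Productivity follows. In a Rogerson model, the score $P_e\cdot h+\lambda C(e)$ is concave in $e$ when $h$ is increasing and $\lambda\le0$. With \eqref{eq:higher} and Lemma~\ref{le:rev}, this gives Diminishing Returns. Moreover, $0$ is the only optimal effort under $x^*$, and $u(x^*)=\frac12\in F^\circ$. Since $P_0\cdot h+\varepsilon>0$ or $P_0\cdot h-\varepsilon<0$, Lemma~\ref{le:rev} gives Smoothness.

\medskip
\emph{Sufficiency in part (1).} Let $(c,u)$ be the representation from Lemma~\ref{le:basic}, with value function $V$. The space $\Delta(S)$ is compact and metrisable. Being convex, it is connected and locally connected. By the Hahn--Mazurkiewicz theorem, every such space is a continuous image of $[0,1]$ (Willard, 1970, Theorem 31.5). Let $P:[0,1]\to\Delta(S)$ be a continuous surjection, and put $C(e)=c(P_e)$.

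\medskip
\emph{Sufficiency in parts (2) and (3).} I proceed in four steps.

\emph{Step 1: generic contracts.} By Mazur's theorem, a continuous convex function on a separable Banach space is Gateaux differentiable on a dense set (Phelps, 1993, Theorem 1.20). Let $G$ be the set of points of $F^\circ$ at which $V$ is Gateaux differentiable; it is dense in $F$. For $f\in G$, any maximiser of $p\cdot f-c(p)$ is a subgradient of $V$, so it equals the derivative $p_f$. Put
\[
z_f=(p_f,c(p_f)),\qquad A=\{z_f:f\in G\},
\]
and let $Z$ be the closure of $A$ in $\Delta(S)\times\R_+$. If $u(w)=f\in G$, then $w^\theta$ exists for all small $|\theta|$, and $V(w^\theta)=V(w)+\theta\,\tau(z_f)+o(\theta)$. Hence $w$ favours every trade with $\tau(z_f)>0$, and opposes every trade with $\tau(z_f)<0$.

\emph{Step 2: $Z$ is a chain.} Write $z\le z'$ if no effort test has $\tau(z)>0>\tau(z')$. For $z=(p,k)$ and $z'=(p',k')$, this means that $p'\ge_Hp$ and $k'\ge k$. Write $z<z'$ if also $z\ne z'$. By Step 1, for contracts with profiles $f,f'\in G$,
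\begin{equation}\label{eq:gen}
z_f\not\le z_{f'}\quad\Longrightarrow\quad w\rhd w'.
\end{equation}
Productivity thus makes any two points of $A$ comparable. Scores are continuous, so $\le$ is a closed relation, and any two points of $Z$ are comparable too. By \eqref{eq:h0}, $z<z'$ implies $p\cdot h_0+k<p'\cdot h_0+k'$. Hence $Z$ is totally ordered, and $p\cdot h_0+k$ is strictly increasing on it.

\emph{Step 3: interpolation.} Let $\eta(p,k)=p\cdot g+k-a$, where $g\in\Cs$ is such that $\eta$ is strictly increasing on $Z$; Step 2 shows that $g=h_0$ will do. The sublevel sets of $\eta$ in $Z$ are compact, so we may choose $a\in\R$ to make $\min_Z\eta=0$. For the same reason, $\eta$ is a homeomorphism of $Z$ onto a closed set $D\subseteq\R_+$. Let $E$ be the convex hull of $D$. Define $\zeta(e)=(P_e,C(e))$ to be $\eta^{-1}(e)$ on $D$, and extend $\zeta$ affinely across each \emph{gap}, meaning each component of $E\setminus D$. Then $\zeta$ is continuous, and $\eta(\zeta(e))=e$ on $E$. It follows that $C$ is finite and continuous, with compact sublevel sets.

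I claim that $\zeta(e)\le\zeta(e')$ whenever $e<e'$. Otherwise, some effort test has $\tau(\zeta(e))>0>\tau(\zeta(e'))$. Scores are affine on gaps. If $e$ and $e'$ lie in the same gap, then the score is positive at its left endpoint and negative at its right endpoint. If they do not, then $[e,e']$ meets $D$. In that case, replace each of $e,e'$ that lies in a gap by an endpoint of that gap at which the score has the same sign; this cannot reverse their order. Either way we obtain $z\le z'$ in $Z$ with $\tau(z)>0>\tau(z')$, a contradiction.

For $f\in F$, the inequality $p\cdot f-k\le V(f)$ holds on $A$, hence on $Z$, hence on $\zeta(E)$. For $f\in G$, it holds with equality at $z_f$. So $\max_e[P_e\cdot f-C(e)]=V(f)$ on $G$, and on all of $F$ because both sides are $1$-Lipschitz. Taking $f$ constant shows that $\min C=0$. Thus $(E,C,P,u)$ is a productive model representing $\succeq$, which proves part (2).

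\emph{Step 4: concavity.} Now assume the two remaining axioms. In the model just built, $0$ is the only effort with zero cost. Indeed, two distinct free efforts would have distinct distributions $p,p'$, since $\eta(\zeta(e))=e$. Choose $h$ and $\varepsilon>0$ with $p\cdot h<-\varepsilon$ and $p'\cdot h>\varepsilon$. Both efforts are optimal under $x^*$, so by Lemma~\ref{le:rev}, $x^*$ neither favours $(h+\varepsilon,0)$ nor opposes $(h-\varepsilon,0)$. This contradicts Smoothness.

Next, for every trade $\tau=(h,\lambda)$ with $h$ increasing and $\lambda\le0$,
\begin{equation}\label{eq:peak}
\tau(z')\ge\min\{\tau(z),\tau(z'')\}\quad\text{whenever }z<z'<z''\text{ in }A.
\end{equation}
If this failed, then adding a constant to $h$ would make the middle score negative and the other two positive. By Step 1 and \eqref{eq:gen}, that violates Diminishing Returns. Since the order on $Z$ is given by the continuous function $\eta$, \eqref{eq:peak} extends to $Z$.

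Cost is strictly increasing on $Z$. To see this, suppose that $z'<z''$ have the same cost. That cost is positive, so $z=\zeta(0)$ satisfies $z<z'$. For $\tau=(h_0,\lambda)$, we have $\tau(z')<\tau(z'')$ by \eqref{eq:h0}, and $\tau(z')<\tau(z)$ if $\lambda$ is sufficiently negative. This contradicts \eqref{eq:peak}.

Finally, take $z<z'<z''$ in $Z$, with distributions $p,p',p''$ and costs $k<k'<k''$. Given an increasing $h$, let $\lambda=-(p''\cdot h-p\cdot h)/(k''-k)\le0$. Then $\tau(z)=\tau(z'')$, and \eqref{eq:peak} becomes
\[
p'\cdot h\ \ge\ \frac{k''-k'}{k''-k}\,p\cdot h+\frac{k'-k}{k''-k}\,p''\cdot h .
\]
Repeat Step 3 with $g=0$, so that $\eta(p,k)=k$. This yields a productive model with $C(e)=e$. By the last display, the slopes of successive chords of $e\mapsto P_e\cdot h$ decrease on $D$. Its affine interpolation is therefore concave on $E$, and we have a Rogerson model.
\end{proof}

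\subsection{A simpler axiom for unbounded utility}

When $\ell=\infty$, Diminishing Returns can be replaced by a condition on mixtures. It says that mixing in an increasing contract never pushes effort away from the level which that contract elicits.

\medskip\noindent\textbf{Attraction.} If $u(b)$ is increasing and $v$ is a mixture of the contracts $w$ and $b$, then neither $v\rhd w\rhd b$ nor $b\rhd w\rhd v$.

\begin{proposition}\label{pr:attr}
For relations with $\ell=\infty$, part (3) of Theorem~\ref{th:ax} remains true with Attraction in place of Diminishing Returns.
\end{proposition}

The proof is in Appendix~\ref{ap:attr}.

\section{Identification}\label{s:id}

\begin{proposition}\label{pr:id}
\begin{enumerate}
\item Two parsimonious pairs $(c,u)$ and $(c',u')$ represent the same relation if and only if $u=u'$ and $c^\ell=c'^{\,\ell}$.
\item If $\ell=\infty$, then any two Rogerson models $(E,C,P,u)$ and $(E',C',P',u)$ that represent the same relation have $P_e=P'_{e'}$ whenever $C(e)=C'(e')$.
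\end{enumerate}
\end{proposition}

Part (1) describes the identified set for any range of utility. Part (2) says that the textbook assumptions pin down the technology itself, up to the labelling of effort.

\begin{proof}
By Lemma~\ref{le:eff}, $c^\ell$ and the restriction of $V$ to $F$ determine each other. This gives part (1).

For part (2), every $f\in\Cs$ has a translate in $F$, so $\succeq$ determines $V$ on $\Cs$. Let $h$ be increasing. The function $\phi(k)=P_{C^{-1}(k)}\cdot h$ is continuous, increasing and concave on the closed interval $C(E)\subseteq\R_+$. It is therefore the infimum of its affine majorants with positive slope. The least majorant with slope $1/t$ is $k\mapsto[V(th)+k]/t$, so
\[
P_e\cdot h=\inf_{t>0}\frac{V(th)+C(e)}{t}.
\]
The right-hand side depends only on $\succeq$ and $C(e)$, and the integrals of increasing functions determine $P_e$ by \eqref{eq:h0}.
\end{proof}

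For finite $S\subseteq\R$, it suffices to apply this formula to the indicators of upper tails. Once $u$ is known, the technology can thus be recovered from the certainty equivalents of contracts that pay a single bonus above an output threshold.

\section{Confidence and optimism}\label{s:opt}

Throughout this section, $\succeq$ and $\succeq'$ have parsimonious representations $(c,u)$ and $(c',u')$, with value functions $V$ and $V'$. The two comparisons below are Sinander's.

\subsection{Confidence}

The relation $\succeq$ is \emph{more confident than} $\succeq'$ if every weak (strict) preference of $\succeq'$ for a contract over a lottery is shared by $\succeq$. Applied to constant contracts, this forces $u=u'$. Given that, it says that $V\ge V'$ on $F$. By Lemma~\ref{le:eff}, greater confidence is therefore equivalent to
\[
u=u'\quad\text{and}\quad c^\ell\le c'^{\,\ell}.
\]
This is MMR's comparison of least cost functions. When $\ell<\infty$, Sinander's criterion $c\le c'$ must be applied to effective costs.

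\subsection{Optimism}

A contract $w$ is \emph{steeper than} $w'$ if $u(w)-u(w')$ is increasing. The relation $\succeq$ is \emph{more optimistic than} $\succeq'$ if every weak (strict) preference of $\succeq'$ for a steeper contract over a flatter one is shared by $\succeq$.

An \emph{upward shift} is a signed measure $r$ such that $r\cdot h\ge0$ for all increasing $h\in\Cs$. Any such $r$ has total mass zero.

\begin{definition}
The cost $c$ is \emph{$\ell$-up-shifted from} $c'$ if for all $p,p'\in\Delta(S)$, there is an upward shift $r$ with
\begin{equation}\label{eq:up}
c^\ell(p'+r)+c'^{\,\ell}(p-r)\le c(p)+c'(p').
\end{equation}
It is \emph{up-shifted from} $c'$ if this holds with $\ell=\infty$.
\end{definition}

Putting $q=p'+r$ and $q'=p-r$ shows that up-shiftedness is the condition used by Sinander: there are $q,q'\in\Delta(S)$ with $q+q'=p+p'$, $q$ FOSD $p'$, $p$ FOSD $q'$, and $c(q)+c'(q')\le c(p)+c'(p')$. For finite $\ell$, the measures $p'+r$ and $p-r$ may be replaced by other distributions at a price of $\ell$ per unit of mass moved. They may even have negative parts.

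\begin{theorem}\label{th:opt}
For any range of utility, $\succeq$ is more optimistic than $\succeq'$ if and only if $u=u'$ and $c$ is $\ell$-up-shifted from $c'$.
\end{theorem}

In particular, Sinander's Proposition 4 holds as soon as $u$ is unbounded on one side, and it extends to continuous and multi-dimensional output.

\begin{proof}
Any constant contract is steeper than any other, so greater optimism forces $u=u'$. Assume this from now on. I show that both conditions are equivalent to
\begin{equation}\label{eq:id}
V(f)-V(g)\ge V'(f)-V'(g)\quad\text{for all $f,g\in F$ with $f-g$ increasing.}
\end{equation}

\emph{Step 1: optimism.} Clearly \eqref{eq:id} implies greater optimism. For the converse, it suffices by continuity to treat $f,g\in F^\circ$, as we may mix both with the constant $\frac12$. There is a $\rho>0$ such that every point on the segment from $g$ to $f$ stays in $F$ when a constant of size at most $\rho$ is added. Divide the segment into equal steps $g=f_0,\dots,f_n=f$ of length at most $\rho$, and let $t_i=V'(f_i)-V'(f_{i-1})$. Then $|t_i|\le\rho$, so $f_i-t_i\in F$. This profile is steeper than $f_{i-1}$, and has the same value under $V'$. Greater optimism gives $V(f_i)-t_i\ge V(f_{i-1})$. Summing over $i$ yields \eqref{eq:id}.

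\emph{Step 2: $\ell$-up-shiftedness implies \eqref{eq:id}.} Let $p$ be optimal for $c$ under $g$, and $p'$ optimal for $c'$ under $f$. Take $r$ as in \eqref{eq:up}. Since $r\cdot(f-g)\ge0$, Lemma~\ref{le:eff} gives
\begin{align*}
V(g)+V'(f)&=p\cdot g+p'\cdot f-c(p)-c'(p')\\
&\le\big[(p'+r)\cdot f-c^\ell(p'+r)\big]+\big[(p-r)\cdot g-c'^{\,\ell}(p-r)\big]\\
&\le V(f)+V'(g).
\end{align*}

\emph{Step 3: \eqref{eq:id} implies $\ell$-up-shiftedness.} Fix $p,p'$, and let $\gamma=c(p)+c'(p')$, which we may assume finite. For $y\in\Cs$, define
\[
\psi(y)=\inf\big\{V(f)+V'(g)-p'\cdot f-p\cdot g\ :\ f,g\in F,\ f-g-y\text{ increasing}\big\}.
\]
This function is convex. If $f-g$ is increasing, then \eqref{eq:id} gives
\[
V(f)+V'(g)\ge V(g)+V'(f)\ge p\cdot g+p'\cdot f-\gamma,
\]
so $\psi(0)\ge-\gamma$. Taking $g=\frac12$ and $f=\frac12+y$ shows that $\psi$ is bounded above near $0$. A convex function that is finite at a point and bounded above near it has a continuous subgradient there. So there is a signed measure $r$ with $\psi(y)\ge\psi(0)+r\cdot y$ for all $y$. For increasing $h$ we have $\psi(-h)\le\psi(0)$, so $r\cdot h\ge0$; that is, $r$ is an upward shift.

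For arbitrary $f,g\in F$, taking $y=f-g$ now gives
\[
V(f)+V'(g)-p'\cdot f-p\cdot g\ge-\gamma+r\cdot(f-g),
\]
or equivalently
\[
\big[(p'+r)\cdot f-V(f)\big]+\big[(p-r)\cdot g-V'(g)\big]\le\gamma .
\]
Taking suprema over $f$ and $g$ and using Lemma~\ref{le:eff} yields \eqref{eq:up}.
\end{proof}

\subsection{Sharpness}

Since bounded utility leaves $c$ and $c'$ partly undetermined, one might hope to obtain ordinary up-shiftedness by choosing them well. The next result says exactly when this is possible.

\begin{proposition}\label{pr:sharp}
Let $d=1$, and fix a utility function $u$. The following are equivalent:
\begin{enumerate}
\item Whenever $\succeq$ and $\succeq'$ have utility $u$ and $\succeq$ is more optimistic than $\succeq'$, they have parsimonious representations in which $c$ is up-shifted from $c'$.
\item Either $\ell=\infty$ or $|S|\le2$.
\end{enumerate}
If (2) fails, then (1) fails even among Rogerson models with MLRP.
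\end{proposition}

\begin{proof}
If $\ell=\infty$, then (1) follows from Theorem~\ref{th:opt}, and the case $|S|=1$ is trivial. Let $|S|=2$ and $\ell<\infty$. By Lemma~\ref{le:eff}, we may take $c=c^\ell$ and $c'=c'^{\,\ell}$ on $\Delta(S)$. Identify a measure of total mass one with the mass it puts on the higher output, so that upward shifts are numbers $r\ge0$. Both effective costs are $\ell$-Lipschitz on $\R$, with slope $-\ell$ below $0$ and slope $\ell$ above $1$. Hence the left-hand side of \eqref{eq:up} is increasing in $r$ beyond $\min\{1-p',p\}$. The shift supplied by Theorem~\ref{th:opt} can therefore be reduced until $p'+r$ and $p-r$ both lie in $[0,1]$, which gives (1).

Now suppose that $\ell<\infty$ and that $S$ contains points $s_1<s_2<s_3$. Write $f_i=f(s_i)$, and let $\delta_i$ be the point mass at $s_i$. Consider the relations represented by $u$ and
\[
V(f)=\max\{f_2,\ f_3-\tfrac12\ell\},\qquad V'(f)=\max\{\tfrac12f_1+\tfrac12f_2,\ f_3-\tfrac34\ell\}.
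\]
Each comes from a Rogerson model with MLRP, in which $e\in[0,1]$ is the probability of taking the second of the two actions and cost is linear.

If $\delta_3$ is optimal for $V'$ at $f\in F$, then $(f_3-f_1)+(f_3-f_2)\ge\frac32\ell$. Since $f_3-f_1\le\ell$, it follows that $f_3-f_2\ge\frac12\ell$, so $\delta_3$ is optimal for $V$ too. The other action of $V'$ is dominated by both actions of $V$. Thus at every $f\in F$, some optimal action for $V$ FOSD every optimal action for $V'$. Along any segment in $F$ whose direction is an increasing function, the piecewise affine function $V-V'$ therefore has a non-negative right derivative. This gives \eqref{eq:id}, so $\succeq$ is more optimistic than $\succeq'$.

Let $(c,u)$ and $(c',u)$ be \emph{any} parsimonious representations of these relations. Their value functions agree with $V$ and $V'$ on $F$. Near a constant in $F^\circ$, we have $V(f)=f_2$. Near a profile in $F^\circ$ with $f_1=f_2<f_3-\frac34\ell$, we have $V'(f)=f_3-\frac34\ell$. Since optimal distributions are subgradients, it follows that
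\[
c(\delta_2)=0,\qquad c'(\delta_3)=\tfrac34\ell .
\]
On the other hand,
\[
c(\delta_3)\ge\sup_{f\in F}[f_3-V(f)]=\tfrac12\ell,\qquad c'(\delta_2)\ge\sup_{f\in F}[f_2-V'(f)]=\tfrac12\ell .
\]
Take $p=\delta_2$ and $p'=\delta_3$. The only distributions with $q+q'=p+p'$ and $q$ FOSD $p'$ are $q=\delta_3$ and $q'=\delta_2$. Up-shiftedness would thus require $\ell\le\frac34\ell$, which is false.
\end{proof}

\appendix

\section{Proof of Lemma \ref{le:basic}}\label{ap:basic}

Suppose that $\succeq$ is represented by a value function $V$. Axioms (B1)--(B4) hold because $V$ is increasing and continuous with $V(t)=t$, and $u$ is strictly increasing. Convexity gives (B5), and the identity $V(\alpha f+(1-\alpha)t)=V(\alpha f)+(1-\alpha)t$ gives (B6).

The converse follows the argument of MMR. Assume the basic axioms.

\emph{Utility.} Let $x\sim x'$ be lotteries. If $\frac12x+\frac12y\succ\frac12x'+\frac12y$ for one lottery $y$, then by (B1) and (B6) this holds for all $y$. Taking $y=x$ and $y=x'$ gives $x\succ\frac12x+\frac12x'\succ x'$, a contradiction. So even mixtures preserve indifference. With (B1) and (B4), this yields an expected-utility representation on lotteries (Herstein and Milnor, 1953). By (B2), we may normalise it to be a utility function $u$.

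\emph{Value.} By (B3), a contract lies between its best and worst prizes. By (B4), it is indifferent to a mixture of them. Let $V(u(w))$ be the utility of that mixture. By (B3), $V$ is well defined and increasing on $F$. It represents $\succeq$, satisfies $V(t)=t$ for $t\in K$, and is continuous along segments by (B4).

\emph{Translation.} Write $f\in F^\circ$ as $\alpha g+(1-\alpha)t$, with $g\in F$, $\alpha\in(0,1)$ and $t$ interior to $K$. Since $\min f\le V(f)\le\max f$, we have $V(f)=\alpha a+(1-\alpha)t$ for some $a\in K$. By (B6), $V(\alpha g+(1-\alpha)t')=\alpha a+(1-\alpha)t'$ for every $t'\in K$. So $V(f+\theta)-\theta$ is locally constant in $\theta$, and hence constant on the interval where $f+\theta\in F^\circ$.

\emph{Convexity.} Let $F^\circ$ contain the ball of radius $3\rho$ about $f$, and let $g,g'$ lie in the ball of radius $\rho$. Monotonicity and the previous paragraph give $|V(g)-V(g')|\le\|g-g'\|$. So $g''=g'+V(g)-V(g')$ lies in $F^\circ$, and $V(g'')=V(g)$. By (B5), $V(\alpha g+(1-\alpha)g'')\le V(g)$, which rearranges to
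\[
V(\alpha g+(1-\alpha)g')\le\alpha V(g)+(1-\alpha)V(g').
\]
Thus $V$ is continuous and locally convex on $F^\circ$, and therefore convex there.

\emph{Cost.} At each point of $F^\circ$, $V$ has a subgradient. It is a probability measure, because $V$ is increasing and commutes with adding constants. Put $c(p)=\sup_{f\in F^\circ}[p\cdot f-V(f)]$. Then $c$ is convex and lower semi-continuous, and $V(f)=\max_p[p\cdot f-c(p)]$ on $F^\circ$. This equality extends to $F$, since both sides are continuous along segments. Taking $f$ constant gives $\min c=0$. \qed

\section{Proof of Proposition \ref{pr:attr}}\label{ap:attr}

Consider a Rogerson model, and let $e_v,e_w,e_b$ be optimal under $v,w,b$. If Attraction fails, then by \eqref{eq:higher}, $e_w$ lies strictly between $e_v$ and $e_b$. The payoff under $b$ is concave in effort and maximal at $e_b$, so $e_w$ is at least as good as $e_v$ under $b$. It is also at least as good under $w$. So $e_w$ is optimal under $v$, contradicting \eqref{eq:higher}.

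For the converse, it suffices to establish \eqref{eq:peak}, since Diminishing Returns was used for nothing else. Work in the model from Step 3 of the proof of Theorem~\ref{th:ax}, with $g=h_0$. By Smoothness, only effort $0$ is free. Let $O(f)$ be the set of efforts optimal under $f\in\Cs$. This correspondence is compact-valued, upper hemi-continuous, and unchanged by adding constants. As $\ell=\infty$, any finite set of profiles can be translated into $F^\circ$ by a common constant, so I treat all profiles as contracts. I use two facts.
\begin{itemize}
\item $O(f)$ is a singleton on the translates of $G$, which are dense in $\Cs$.
\item If $\min O(f)>\max O(f')$, then $f\rhd f'$. Indeed, the increasing functions $P_e\cdot h_0$ and $C(e)$ sum to $e$ plus a constant, so one of them separates the two sets strictly, and Lemma~\ref{le:rev} applies.
\end{itemize}

Take $e_1<e<e_2$ in $\eta(A)$, with $O(f)=\{e\}$. Let $h$ be an increasing function plus $\varepsilon h_0$, where $\varepsilon>0$. I claim that $e\in O(th)$ for some $t>0$. Suppose not.

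If $t<t'$, $a\in O(th)$ and $a'\in O(t'h)$, then adding the two optimality inequalities gives $P_{a'}\cdot h\ge P_a\cdot h$. This implies $a'\ge a$: otherwise \eqref{eq:h0} gives $P_a=P_{a'}$, optimality gives $C(a)=C(a')$, and so $a=a'$. For small $t$, $O(th)$ lies below $e$, because $C(e)>0$. For large $t$, it lies above $e$, because distinct points of $A$ have distinct distributions and so $P_{e_2}\cdot h>P_e\cdot h$. Hence there is a $t^*>0$ such that $O(th)$ lies below $e$ for $t<t^*$ and above $e$ for $t>t^*$.

Since $e\notin O(t^*h)$, there is an $\alpha\in(0,1)$ such that $e\notin O(y)$, where $y=\alpha f+(1-\alpha)t^*h$. Choose an open interval $N\ni e$ whose closure misses $O(y)$ and $O(t^*h)$. For $y'$ near $y$ and $t$ near $t^*$, put $f'=[y'-(1-\alpha)th]/\alpha$. By upper hemi-continuity, $O(f')\subseteq N$, while $O(y')$ and $O(th)$ miss $N$. Choose $y'$ so that $O(y')$ is a singleton, and then choose $t$ so that $O(th)$ lies on the other side of $N$. Then $y'\rhd f'\rhd th$ or $th\rhd f'\rhd y'$, although $y'$ is a mixture of $f'$ and $th$. This contradicts Attraction, and proves the claim.

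With $t$ as in the claim, write the score of $(h,\lambda)$ at effort $a$ as
\[
\big[P_a\cdot h-C(a)/t\big]+(\lambda+1/t)\,C(a).
\]
The first term is maximal at $a=e$, and the second is monotone in $a$. So the score at $e$ is at least the smaller of the scores at $e_1$ and $e_2$. Letting $\varepsilon\to0$ gives \eqref{eq:peak}. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}
\noindent\hspace{-1.5em}Athey, S. (2002). Monotone comparative statics under uncertainty. \emph{Quarterly Journal of Economics, 117,} 187--223.

Dr\`eze, J. H. (1987). \emph{Essays on economic decisions under uncertainty.} Cambridge University Press.

Dziewulski, P., \& Quah, J. K.-H. (2024). Comparative statics with linear objectives: Normality, complementarity, and ranking multi-prior beliefs. \emph{Econometrica, 92,} 167--200.

Galichon, A., Hsieh, Y.-W., \& Sylvestre, M. (2026). Monotone comparative statics under dual submodularity, with an application to aggregate deferred acceptance. arXiv:2304.12171.

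Ghirardato, P., Maccheroni, F., \& Marinacci, M. (2004). Differentiating ambiguity and ambiguity attitude. \emph{Journal of Economic Theory, 118,} 133--173.

Herstein, I. N., \& Milnor, J. (1953). An axiomatic approach to measurable utility. \emph{Econometrica, 21,} 291--297.

Karni, E. (2006). Subjective expected utility theory without states of the world. \emph{Journal of Mathematical Economics, 42,} 325--342.

Maccheroni, F., Marinacci, M., \& Rustichini, A. (2006). Ambiguity aversion, robustness, and the variational representation of preferences. \emph{Econometrica, 74,} 1447--1498.

Machina, M. J. (1982). `Expected utility' analysis without the independence axiom. \emph{Econometrica, 50,} 277--323.

Mirrlees, J. A. (1999). The theory of moral hazard and unobservable behaviour: Part I. \emph{Review of Economic Studies, 66,} 3--21.

Phelps, R. R. (1993). \emph{Convex functions, monotone operators and differentiability} (2nd ed.). Springer.

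Rigotti, L., Shannon, C., \& Strzalecki, T. (2008). Subjective beliefs and ex ante trade. \emph{Econometrica, 76,} 1167--1190.

Rogerson, W. P. (1985). The first-order approach to principal-agent problems. \emph{Econometrica, 53,} 1357--1367.

Sinander, L. (2025). Optimism, overconfidence, and moral hazard. \emph{Journal of Political Economy Microeconomics, 3,} 741--762. Results are numbered as in arXiv:2304.08343, version of 24 May 2024.

Willard, S. (1970). \emph{General topology.} Addison-Wesley.

Xia, J. (2020). Decision making under uncertainty: A game of two selves. arXiv:2012.07509.

Z\u{a}linescu, C. (2002). \emph{Convex analysis in general vector spaces.} World Scientific.\par
\endgroup

\end{document}
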